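\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1.02in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Dc}{\mathcal D}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\msecat}{\operatorname{msecat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Module sectional category and the toral rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\to B$ be a principal bundle whose structure group is compact, connected and of rank $r$, and whose rational module sectional category is at most $s$. We prove that
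\[
 \dim H^*(X;\Q)\ \ge\ 2^r\,\frac{r^rs^s}{(r+s)^{r+s}}\,\dim H^*(B;\Q).
\]
Halperin's toral rank conjecture follows in the asymptotic form $2^{r-o(r)}$ for all almost free torus actions whose orbit map has sectional category $o(r)$. No hypothesis is made on dimension, formality or Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Schwarz measured the nontriviality of a principal bundle $p:X\to B$ by the number of open sets needed to trivialize it \cite{Schwarz}. One less than this number is the normalized sectional category $\secat(p)$. It never exceeds the Lusternik--Schnirelmann category $\cat(B)$.

Fernández Suárez, Ghienne, Kahl and Vandembroucq defined a rational lower bound $\msecat(p)$ by means of retractions of differential modules \cite{FGKV}. Carrasquel--Vera conjectured that it computes rational sectional category for maps with a homotopy retraction \cite{CV}, and Parent recently disproved this \cite{Parent}. We show that for principal bundles the module invariant, although weaker in general, already determines the total Betti number of $X$ up to an explicit factor.

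Write $h(Z)=\dim H^*(Z;\Q)$. Halperin's toral rank conjecture \cite{Halperin} asserts that $h(X)\ge2^r$ whenever a torus of rank $r$ acts almost freely on a finite complex $X$. The general estimates of Allday and Puppe \cite{AP} and of Amann \cite{Amann} are linear in $r$. Under further hypotheses, Zoller obtained bounds approaching quadratic growth for actions of small cohomogeneity \cite{Zoller}. Using Walker's theorem on total Betti numbers \cite{Walker}, Amann and Zoller proved the conjecture when the equivariant cochains are formal as a module \cite{AZ}. The analogue in characteristic two was recently proved by VandeBogert \cite{VdB}. Over $\Q$, the corresponding statement for arbitrary differential modules is false, by examples of Iyengar and Walker \cite{IW}. The difficulty is to limit the cancellation caused by higher differentials.

Our main result bounds this cancellation in terms of $\msecat$. For $r\ge1$ and $s\ge0$, put
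\[
 \Psi(r,s)=\frac{(r+s)^{r+s}}{r^rs^s},\qquad 0^0=1.
\]
This function increases with $s$. One has $\Psi(r,0)=1$, and $\Psi(r,s)\le e^s(1+r/s)^s$ for $s>0$.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group of rank $r\ge1$. Let $p:X\to B$ be a principal $G$-bundle over a connected CW complex with $h(B)<\infty$. If $\msecat(p)\le s$, then
\[
 \frac{2^r\,h(B)}{\Psi(r,s)}\ \le\ h(X)\ \le\ 2^r\,h(B).
\]
\end{theorem}

The upper bound is classical, and the case $s=0$ is the Leray--Hirsch equality. For an action of a torus $T$ on $X$, write $p_X:ET\times X\to X_T$ for the principal bundle over the Borel construction.

\begin{corollary}\label{cor:toral}
Let a torus $T$ of rank $r\ge1$ act almost freely on a connected finite $T$-CW complex $X$. Suppose that $\msecat(p_X)\le s$ or that $\cat(X/T)\le s$. Then
\[
 h(X)\ge 2^r\,h(X/T)/\Psi(r,s).
\]
In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
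\item $h(X)\ge2^{r-o(r)}$ along any sequence of actions with $r\to\infty$ and $s=o(r)$;
\item $h(X)\ge1.43^r$ if $s\le r/10$, and $h(X)\ge1.06^r$ if $s\le r/4$;
\item the toral rank conjecture holds for the action if $h(X/T)\ge\Psi(r,s)$.
\end{enumerate}
\end{corollary}

We do not prove the conjecture itself. The exact bound $2^r$ under the hypothesis of (i) would in fact imply the full conjecture, since replacing $X$ by $X\times T^k$ raises the rank while preserving both the orbit space and the ratio $h(X)/2^r$. The correction factor in Theorem~\ref{thm:main} cannot be removed: Appendix~\ref{app:loss} gives bundles which require a factor $(1+r/s)^{s/2}$.

The proof uses the fact that a module retraction survives every tensor product. Let $A$ be a model of $B$ over $S=H^*(BG;\Q)$, and let $\m$ be the augmentation ideal of $S$. We tensor $A$ with the linear half $L$ of a complex of Eagon--Northcott type. The retraction of $A\to A/\m^{s+1}A$ embeds the cohomology of $A\otimes_SL$ in that of $A\otimes_SN$, for a module $N$ of dimension $\binom{r+s}{s}$. This bounds it from above in terms of $h(X)$.

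The opposite estimate comes from moving $L$ away from the origin of $\operatorname{Spec}S$. At a general point, $L$ has homology of dimension $\binom{r-1}{j}$, where $j$ is at our disposal. Semicontinuity then supplies that many copies of $H^*(B;\Q)$. Translation destroys the grading, but the argument compares only total dimensions, so the degrees of the cohomology of $B$ play no role. Passing to powers of the bundle replaces the binomial coefficient by $2^r$.

Two ingredients have close precedents. Pure resolutions are used as test objects by Eisenbud and Schreyer \cite{ES}, whose theory was applied to rank problems by Erman \cite{Erman} and Zoller \cite{Zoller}. Those applications require bounds on degrees. Estimating a rank through the homology of a tensor product is a step in Walker's proof \cite{Walker}, where the opposite estimate comes from an Euler characteristic.

Section~\ref{sec:models} derives the module retraction. Section~\ref{sec:translation} proves the translation lemma, and Section~\ref{sec:test} applies it to the determinantal complex. Section~\ref{sec:products} completes the proofs of the theorem and its corollary. Appendix~\ref{app:loss} contains the examples.

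\section{Models of principal bundles and module retractions}\label{sec:models}
All vector spaces are rational. For Sullivan models and semifree modules we follow \cite{FHT}. If $M$ is a complex, $h(M)$ denotes the total dimension of its cohomology. Throughout,
\[
 S=\Q[t_1,\ldots,t_r],\qquad \m=(t_1,\ldots,t_r),
\]
where the $t_i$ have positive even degrees and zero differential. We write $\Dc(S)$ for the derived category of differential $S$-modules.

Let $J^n(p)\to B$ be the fibrewise join of $n+1$ copies of $p$. Then $\msecat(p)$ is the least $n$ for which
\[
 \APL(B)\longrightarrow\APL(J^n(p))
\]
has a left inverse in the derived category of $\APL(B)$-modules. One has $\msecat(p)\le\secat(p)\le\cat(B)$; see \cite{FGKV}.

Let $p$ be as in Theorem~\ref{thm:main}, and fix a quasi-isomorphism $S\to\APL(BG)$. The forms on any space over $BG$ then constitute an $S$-algebra. Choose a relative Sullivan model of the classifying map,
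\[
 S\longrightarrow A=(S\otimes\Lambda V,D)\xrightarrow{\simeq}\APL(B).
\]
The homotopy fibre of the classifying map is $X$, and $BG$ is simply connected of finite type. Hence $A/\m A$ is a model of $X$ \cite[Section~15]{FHT}, and
\begin{equation}\label{eq:dictionary}
 h(A)=h(B),\qquad h(A/\m A)=h(X).
\end{equation}

We need one implication of the Félix--Halperin characterization of rational category.

\begin{theorem}[{\cite{FH}; \cite[Section~29]{FHT}}]\label{thm:FH}
Let $Z$ be a simply connected space of finite rational type with minimal model $\Lambda W$. If $\cat(Z)\le s$, then $\Lambda W\to\Lambda W/\Lambda^{>s}W$ has a homotopy retraction as a differential algebra, and hence a left inverse in $\Dc(\Lambda W)$.
\end{theorem}

In a distinguished triangle, the first morphism is zero exactly when the second has a left inverse. We pass freely between these conditions, as in \cite[Lemma~2.1]{Parent}.

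\begin{proposition}\label{prop:retraction}
If $\msecat(p)\le s$, the projection $A\to A/\m^{s+1}A$ has a left inverse in $\Dc(S)$.
\end{proposition}
\begin{proof}
The conclusion for one value of $s$ implies it for all larger values, so assume $s=\msecat(p)$. Let $Z\to BG$ be the fibrewise join of $s+1$ copies of the universal bundle. The space $Z$ has the homotopy type of Milnor's space $G^{*(s+1)}/G$. The latter is obtained from a point by attaching successively the cones on $G,\,G*G,\,\ldots,\,G^{*s}$. Thus $Z$ is simply connected, of finite rational type, and of category at most $s$.

Let $\mu:\Lambda W\to\APL(Z)$ be a minimal model. Choose $\psi:S\to\Lambda W$ with $\mu\psi$ homotopic to the structure map $\eta:S\to\APL(Z)$. By Theorem~\ref{thm:FH}, the inclusion $\Lambda^{>s}W\to\Lambda W$ is zero in $\Dc(\Lambda W)$. Since $\psi(\m^{s+1})\subset\Lambda^{>s}W$, the restriction of $\mu\psi$ to $\m^{s+1}$ is zero in $\Dc(S)$, for the module structure defined by $\mu\psi$. A homotopy $S\to\APL(Z)\otimes\Lambda(\tau,d\tau)$ and its two evaluations connect this structure to the one defined by $\eta$ through quasi-isomorphisms of $S$-algebras. Therefore the restriction of $\eta$ to $\m^{s+1}$ is also zero in $\Dc(S)$.

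Put $C=\APL(J^s(p))$. The space $J^s(p)$ maps to $Z$ over $BG$, so $\m^{s+1}\to C$ is zero in $\Dc(S)$. For a differential $S$-module $M$, consider the natural morphism
\[
 \nu_M:\m^{s+1}\otimes^{\mathbf L}_SM\longrightarrow M.
\]
The morphism $\nu_C$ factors as
\[
 \m^{s+1}\otimes^{\mathbf L}_SC\longrightarrow C\otimes^{\mathbf L}_SC\longrightarrow C,
\]
where the second arrow is multiplication. Hence $\nu_C=0$. By hypothesis $A$ is a retract of $C$ in $\Dc(S)$, and naturality gives $\nu_A=0$. Since $A$ is semifree over $S$, the morphism $\nu_A$ is represented by the inclusion $\m^{s+1}A\to A$. The assertion follows.
\end{proof}

\section{Translation of a free complex}\label{sec:translation}
Let $(L,\partial)$ be a bounded chain complex of modules over the underlying ungraded ring of $S$. For a differential $S$-module $M$, we regard $M\otimes_SL$ as a $\mathbb Z/2$-graded complex with differential
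\[
 x\otimes y\longmapsto dx\otimes y+(-1)^{|x|}x\otimes\partial y.
\]
This is well defined because $S$ is concentrated in even degrees. The maps of $L$ need not be homogeneous for the cohomological grading. We call $L$ \emph{finite free} if its terms are free of finite rank. In that case, filtering $L$ by homological degree gives a finite filtration of $M\otimes_SL$ whose quotients are finite sums of copies of $M$, up to parity.

\begin{lemma}\label{lem:tensor}
Let $F$ be a differential $S$-module which is free as a graded $S$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L$ is finite free, the functor $M\mapsto H(M\otimes_SL)$ factors through $\Dc(S)$.
\item A quasi-isomorphism $L\to L'$ of bounded complexes induces an isomorphism $H(F\otimes_SL)\to H(F\otimes_SL')$.
\item If $N$ is a finite-dimensional $S$-module annihilated by a power of $\m$, then
\[
 h(F\otimes_SN)\le h(F/\m F)\,\dim N.
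\]
\end{enumerate}
\end{lemma}
\begin{proof}
The filtration just described shows that the functor in (i) inverts quasi-isomorphisms.

For (ii), the mapping cone of $L\to L'$ is bounded and exact. Its canonical truncations form a finite filtration whose quotients are two-term complexes with bijective differential. Since $F$ is flat, tensoring gives a finite filtration with contractible quotients.

For (iii), take a composition series of $N$. All its factors are $S/\m$. Flatness gives a filtration of $F\otimes_SN$ with $\dim N$ quotients, each isomorphic to $F/\m F$.
\end{proof}

For a finite free complex $L$, let $\rho(L)$ be the total dimension of its homology after extending scalars to the fraction field of $S$.

\begin{lemma}[Translation]\label{lem:translation}
Let $F$ be a differential $S$-module with $h(F)<\infty$, and let $L$ be finite free. Then
\[
 h(F\otimes_SL)\ge\rho(L)\,h(F).
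\]
\end{lemma}
\begin{proof}
Over the fraction field, $L$ is homotopy equivalent to a free complex of total rank $\rho(L)$ with zero differential. The maps and homotopies involve finitely many denominators. The same equivalence therefore holds over $S[g^{-1}]$ for some nonzero polynomial $g$. Choose $v\in\Q^r$ with $g(v)\ne0$.

Let $\lambda$ be a new even variable. Substituting $t+\lambda v$ for $t$ in the matrices of $L$ gives a finite free complex $L_\lambda$ over $S[\lambda]$. For $c\in\Q$, write $L_c$ for its specialization at $\lambda=c$, so that the specialization at $c=0$ is $L$. Put
\[
 K=F\otimes_SL_\lambda.
\]
This is a complex of free $\Q[\lambda]$-modules. It has a finite filtration whose quotients are finite sums of copies of $F[\lambda]$. Since $h(F)<\infty$, the $\Q[\lambda]$-module $H(K)$ is finitely generated. Let $n$ be its rank.

Multiplication by $\lambda-c$ is injective on $K$, with cokernel $F\otimes_SL_c$. We obtain an exact sequence
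\[
 0\longrightarrow H(K)/(\lambda-c)H(K)\longrightarrow H(F\otimes_SL_c)
 \longrightarrow\ker\bigl(\lambda-c:H(K)\to H(K)\bigr)\longrightarrow0.
\]
Thus $h(F\otimes_SL_c)\ge n$ for every $c$, with equality for all but finitely many $c$. In particular $h(F\otimes_SL)\ge n$.

To compute $n$, choose $c$ such that equality holds and $g(cv)\ne0$. The polynomial $g_c(t)=g(t+cv)$ has nonzero constant term. The ideal $\m$ acts nilpotently on the finite-dimensional graded module $H(F)$, and hence, by the filtration, on $H(F\otimes_SL_c)$. So $g_c$ acts invertibly on both. Over $S[g_c^{-1}]$, the complex $L_c$ is homotopy equivalent to a free complex of total rank $\rho(L)$ with zero differential. Exactness of localization now gives, as ungraded vector spaces,
\[
 H(F\otimes_SL_c)\cong H\bigl(F\otimes_SL_c[g_c^{-1}]\bigr)
 \cong H\bigl(F[g_c^{-1}]\bigr)^{\oplus\rho(L)}\cong H(F)^{\oplus\rho(L)}.
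\]
Hence $n=\rho(L)h(F)$.
\end{proof}

\section{The determinantal test complex}\label{sec:test}
We now construct a complex $L$ for which $\rho(L)$ is large, while the projection $L\to L/\m^{s+1}L$ factors through a complex with small homology. In this construction, degree refers to polynomial degree, for which each $t_i$ has degree one.

Fix $s\ge0$ and $0\le j\le r-1$. Put $E=S^{r+s}$ and $E'=S^{s+1}$, and let $\phi:E\to E'$ have matrix
\[
 \begin{pmatrix}
 t_1&t_2&\cdots&t_r&&&\\
 &t_1&t_2&\cdots&t_r&&\\
 &&\ddots&&&\ddots&\\
 &&&t_1&t_2&\cdots&t_r
 \end{pmatrix}.
\]
Its transpose is multiplication by $t_1+t_2z+\cdots+t_rz^{r-1}$ on polynomials in $z$ of degree at most $s$. It therefore has rank $s+1$ at every nonzero point of $\overline\Q{}^{\,r}$. The ideal of maximal minors has radical $\m$, and its grade is
\[
 r=\operatorname{rank}E-\operatorname{rank}E'+1.
\]

Under exactly this grade condition, the generalized Eagon--Northcott complex $\mathcal C^j$ of $\phi$ is a free resolution \cite[Section~A2.6, Theorem~A2.10]{Eisenbud}. We denote it by
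\[
 0\longrightarrow P_r\longrightarrow\cdots\longrightarrow P_1\longrightarrow P_0\longrightarrow N\longrightarrow0.
\]
Its terms, and the degrees $d_a$ of their generators, are
\begin{equation}\label{eq:EN}
\begin{array}{c|c|c}
 &P_a&d_a\\ \hline
 0\le a\le j&\bigwedge^aE\otimes\Sym^{j-a}E'&a\\[2pt]
 j<a\le r&\bigwedge^{a+s}E\otimes(\Sym^{a-j-1}E')^*&a+s.
\end{array}
\end{equation}
The nonzero entries of $P_{j+1}\to P_j$ are maximal minors of $\phi$, up to sign. All other differentials are linear. The module $N$ is $\Sym^j(\operatorname{coker}\phi)$ for $j\ge1$, and is the quotient of $S$ by the maximal minors for $j=0$. In both cases it is graded and finite dimensional.

Let $L=(P_j\to\cdots\to P_0)$, and let $\Omega$ be the image of $P_{j+1}\to P_j$. We regard $\Omega$ as a subcomplex of $L$ concentrated in homological degree $j$.

\begin{lemma}\label{lem:test}
One has $\Omega\subset\m^{s+1}L$, and the augmentation $L/\Omega\to N$ is a quasi-isomorphism. Moreover,
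\[
 \rho(L)=\binom{r-1}{j},\qquad \dim N=\binom{r+s}{s}.
\]
\end{lemma}
\begin{proof}
The maximal minors have degree $s+1$, which gives the inclusion. The quasi-isomorphism follows from exactness of the resolution.

Over the fraction field $N$ vanishes, so $L$ has homology only in homological degree $j$. Consequently
\[
 \rho(L)=\sum_{a=0}^j(-1)^{j-a}\binom{r+s}{a}\binom{s+j-a}{j-a}.
\]
This is the coefficient of $z^j$ in $(1+z)^{r+s}(1+z)^{-s-1}=(1+z)^{r-1}$.

The dimension of $N$ is given by the Huneke--Miller formula for pure resolutions \cite{HM}, whose proof we recall. Let $\beta_a$ be the rank of $P_a$ and $H_N$ the Hilbert series of $N$. Then
\begin{equation}\label{eq:hilbert}
 \sum_{a=0}^r(-1)^a\beta_az^{d_a}=(1-z)^rH_N(z).
\end{equation}
Apply the operator $\prod_{a=1}^r(z\,\frac{d}{dz}-d_a)$ and set $z=1$. The left side becomes $(-1)^r\beta_0d_1\cdots d_r$, and the right side becomes $(-1)^rr!\dim N$. By \eqref{eq:EN},
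\[
 \dim N=\binom{s+j}{j}\,\frac{j!\,(r+s)!}{(j+s)!\,r!}=\binom{r+s}{s}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:one-step}
Let $F$ be a differential $S$-module which is free as a graded $S$-module and satisfies $h(F)<\infty$. Suppose $F\to F/\m^{s+1}F$ has a left inverse in $\Dc(S)$. Then
\[
 \binom{r+s}{s}\,h(F/\m F)\ \ge\ \binom{r-1}{j}\,h(F)\qquad(0\le j\le r-1).
\]
\end{proposition}
\begin{proof}
Since $\Omega\subset\m^{s+1}L$, there are projections
\[
 F\otimes_SL\longrightarrow F\otimes_S(L/\Omega)\longrightarrow
 F\otimes_S(L/\m^{s+1}L)=(F/\m^{s+1}F)\otimes_SL.
\]
By the hypothesis and Lemma~\ref{lem:tensor}(i), the composite is injective in cohomology. The first projection is therefore injective in cohomology as well. Using Lemma~\ref{lem:translation} and parts (ii) and (iii) of Lemma~\ref{lem:tensor}, we obtain
\[
 \rho(L)\,h(F)\le h(F\otimes_SL)\le h\bigl(F\otimes_S(L/\Omega)\bigr)
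 =h(F\otimes_SN)\le h(F/\m F)\,\dim N.
\]
Lemma~\ref{lem:test} evaluates the two ends.
\end{proof}

This is where the module retraction is needed. The proof uses injectivity after tensoring with $L$, which does not follow formally from injectivity of $H(F)\to H(F/\m^{s+1}F)$.

\section{Products and the rank inequality}\label{sec:products}
The hypothesis of Proposition~\ref{prop:one-step} is stable under external tensor products, with $r$ and $s$ both additive. This gives the algebraic form of the main theorem.

\begin{theorem}\label{thm:algebraic}
Under the hypotheses of Proposition~\ref{prop:one-step},
\[
 h(F/\m F)\ \ge\ \frac{2^r\,h(F)}{\Psi(r,s)}.
\]
\end{theorem}
\begin{proof}
For $n\ge1$, form the tensor powers $S'=S^{\otimes n}$ and $F'=F^{\otimes n}$ over $\Q$. The ring $S'$ is polynomial on $nr$ variables; let $\m'$ be its augmentation ideal. The graded $S'$-module $F'$ is free, and the Künneth formula gives
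\[
 h(F')=h(F)^n,\qquad h(F'/\m'F')=h(F/\m F)^n.
\]
Tensor products over $\Q$ preserve quasi-isomorphisms. Hence
\[
 F'\longrightarrow(F/\m^{s+1}F)^{\otimes n}
\]
has a left inverse in $\Dc(S')$. A monomial of length $ns+1$ has length at least $s+1$ in one of the $n$ groups of variables. The displayed projection therefore factors through $F'/(\m')^{ns+1}F'$. It follows that $F'\to F'/(\m')^{ns+1}F'$ has a left inverse.

Apply Proposition~\ref{prop:one-step} to $F'$, choosing $j$ so that $\binom{nr-1}{j}$ is maximal. This coefficient is at least $2^{nr-1}/(nr)$. Retaining one term in the binomial expansion of $(r+s)^{nr+ns}$ shows that $\binom{nr+ns}{ns}\le\Psi(r,s)^n$. Thus
\[
 \Psi(r,s)^n\,h(F/\m F)^n\ \ge\ \frac{2^{nr}}{2nr}\,h(F)^n.
\]
Take $n$th roots and let $n$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:retraction}, Theorem~\ref{thm:algebraic} applies to $F=A$. Together with \eqref{eq:dictionary}, this is the lower bound. Since $G$ is connected, the Serre spectral sequence of $p$ has $E_2=H^*(B;\Q)\otimes H^*(G;\Q)$. The upper bound follows from $h(G)=2^r$.
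\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toral}]
The isotropy groups are finite, so $X_T\to X/T$ is an isomorphism in rational cohomology. If $\msecat(p_X)\le s$, the first assertion is Theorem~\ref{thm:main} for $p_X$.

Suppose instead that $\cat(X/T)\le s$. Let $c_1,\ldots,c_r\in H^2(X/T;\Q)$ correspond to the Chern classes of $p_X$. Since $X/T$ has the homotopy type of a finite complex, there is an integer $k\ge1$ such that the $kc_i$ lift to integral classes. These define a principal $T$-bundle $X'\to X/T$. A principal torus bundle is modelled by adjoining to the forms on its base exterior generators of degree one, whose differentials represent the Chern classes. After rescaling these generators, the models of $X'$ and of $ET\times X$ are quasi-isomorphic. Hence $h(X')=h(X)$. The bundle $X'\to X/T$ has module sectional category at most $\cat(X/T)$, and Theorem~\ref{thm:main} applies to it.

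If $s\le\sigma r$ with $\sigma>0$, monotonicity of $\Psi$ gives
\[
 h(X)\ \ge\ \left(\frac{2\,\sigma^\sigma}{(1+\sigma)^{1+\sigma}}\right)^{r}.
\]
The base tends to $2$ as $\sigma\to0$. It equals $1.430\ldots$ at $\sigma=1/10$ and $1.069\ldots$ at $\sigma=1/4$. This proves (i) and (ii), and (iii) is immediate from the first assertion.
\end{proof}

\appendix
\section{The size of the correction factor}\label{app:loss}
The factor in Theorem~\ref{thm:main} is at most $e^s(1+r/s)^s$. We show here that a power of $1+r/s$ is unavoidable, even if one assumes $\secat(p)\le s$. The examples come from the test modules themselves.

\begin{proposition}\label{prop:examples}
Let $s\ge1$, let $n\ge1$ be odd, and put $r=sn$. For every $\epsilon>0$ there is a principal $T^r$-bundle $p:X\to B$ over a simply connected finite complex such that
\[
 \secat(p)\le s,\qquad h(X)\le(1+\epsilon)\,\frac{2^r\,h(B)}{(1+r/s)^{s/2}}.
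\]
\end{proposition}
\begin{proof}
Apply the construction of Section~\ref{sec:test} to $n$ variables, a matrix with two rows, and $j=(n-1)/2$. The module $N$ has dimension $n+1$. By \eqref{eq:hilbert}, it is concentrated in polynomial degrees zero and one. By \eqref{eq:EN} and the Cauchy--Schwarz inequality, the total rank of its resolution is
\begin{equation}\label{eq:total-rank}
 \sum_{b=0}^{n+1}\binom{n+1}{b}\left|b-\frac{n+1}2\right|\ \le\ 2^n\sqrt{n+1}.
\end{equation}

For $k\ge1$, choose bases $u_a$ and $w_b$ of the two homogeneous components of $N^{\oplus k}$, scaled so that
\[
 t_iu_a=\sum_bc_{iab}w_b,\qquad c_{iab}\in\mathbb Z.
\]
Take a wedge of two-spheres $\tau_i$, for $1\le i\le n$, and $\upsilon_a$, one for each $u_a$. For each $w_b$, attach a four-cell along the sum of Whitehead products $\sum_{i,a}c_{iab}[\tau_i,\upsilon_a]$. Call the resulting complex $B_k$. Let $t_i$ act on its cohomology through the class dual to $\tau_i$. Up to a shift of the second summand,
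\[
 H^*(B_k;\Q)\cong S/\m^2\oplus N^{\oplus k}.
\]

Collapsing the spheres $\upsilon_a$ kills all attaching maps, and so extends to a map $B_k\to Y=\bigvee_{i=1}^n\tau_i$. Let $X_k\to B_k$ be the pullback of the $T^n$-bundle over $Y$ whose Chern classes are dual to the $\tau_i$. The $E_3$-term of its Serre spectral sequence is the Koszul homology $\operatorname{Tor}^S(H^*(B_k;\Q),\Q)$. By \eqref{eq:total-rank}, there is a constant $C$ independent of $k$ such that
\[
 h(X_k)\le C+k\,2^n\sqrt{n+1},\qquad h(B_k)=(k+1)(n+1).
\]
Hence $\limsup_kh(X_k)/h(B_k)\le2^n/\sqrt{n+1}$.

The product $X_k^s\to B_k^s$ is a principal $T^r$-bundle pulled back from $Y^s$. Its sectional category is at most $\cat(Y^s)\le s$. Since $n+1=1+r/s$, it satisfies the required estimate for large $k$.
\end{proof}

For fixed $s$, the optimal factor in Theorem~\ref{thm:main} thus grows polynomially in $r$, with exponent between $s/2$ and $s$. We do not determine this exponent.

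\end{document}
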